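\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\W}{{\cal W}}
\newcommand{\T}{{\cal T}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{Walls in families of Hadamard matrices and the unistochastic ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bengtsson, Ericsson, Ku\'s, Tadej and \.Zyczkowski found that the centre of the Birkhoff polytope is surrounded by a ball of unistochastic matrices in every prime order, but not in order 4. We prove that such a ball exists in order $mN$ whenever $m\ge 4$ is a prime power and $N>1$ is a squarefree number whose prime factors are large in terms of $m$. This covers the orders $4p$ for all large primes $p$, and a set of positive density among the orders exactly divisible by any given $m$. We do not need isolated Hadamard matrices. The ball is filled out by critical points of a potential near those members of a continuous family at which the defect jumps.
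\end{abstract}

\section{Introduction}

A doubly stochastic matrix is {\em unistochastic} if its entries are the squared moduli of the entries of a unitary matrix. Deciding which matrices have this property is an old problem, which arises in scattering theory, in quark mixing and in the quantization of Markov chains. The centre $J_n$ of the Birkhoff polytope, the matrix with all entries $\frac 1n$, is unistochastic, and the unitary matrices over it are the rescaled complex Hadamard matrices. The {\em unistochastic ball problem} of \cite{BEKTZ} and \cite[\S 4.3]{TZ} asks for which $n$ all doubly stochastic matrices close to $J_n$ are unistochastic.

The answer is positive for prime $n$ and negative for $n=4$ \cite{BEKTZ}. The known positive cases rest on the inverse function theorem: a Hadamard matrix of defect zero yields a ball \cite{TZ}. The Fourier matrix has defect zero exactly in prime orders. In individual composite orders such matrices were found by computation, for example in order 8 \cite{Br} and in a number of orders up to 91 \cite{MW}. For even $n\le 20$, the segments joining $J_n$ to the vertices of the polytope are unistochastic \cite{RGZ}. We know of no earlier result that gives a ball in infinitely many orders divisible by 4.

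In this paper we show that the failure in order 4 is not inherited by its multiples, and that no prime power divisor is an obstruction. For every prime power $m\ge 4$ we find a constant $C(m)$ such that the ball exists in order $mN$ for each squarefree $N>1$ with all prime factors greater than $C(m)$. This is Theorem \ref{main}. It does not solve the problem for all $n$. In particular, it says nothing about the prime power orders themselves.

We start from the affine family of Hadamard matrices through the Fourier matrix of order $m$, of some dimension $d$, and enlarge its members to order $mN$ by the construction of McNulty and Weigert \cite{MW}. The parameters survive, so for $d>0$ the new matrices are never isolated. The linearized problem, however, splits into $N^2$ blocks, and a block can degenerate along a hypersurface in the parameter space. We call such a hypersurface a wall. Unitary matrices with given moduli are critical points of a potential \cite{BZh}. At a point where exactly $d$ walls cross, the search for critical points reduces to maximizing a function on a compact torus, and it succeeds for an open cone of directions in the Birkhoff polytope.

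Two things then have to be checked. The cones must cover all directions, which follows from the equidistribution of the blocks for large $N$. Also, no further wall may pass through the chosen point. This is the arithmetic part of the proof. It uses Mann's argument on vanishing sums of roots of unity \cite{M}, and a study of the subtori in the zero set of a determinant $\det(1-SE)$ with $S$ unitary and $E$ diagonal. Determinants of this kind and their arithmetic are familiar from quantum graphs (cf. \cite{KS}).

\section{Hadamard matrices and the flip operator}

Here we linearize the problem at a Hadamard matrix and introduce the matrices to be used. A Hadamard matrix of order $n$ has complex entries of modulus one and orthogonal rows. The entrywise product is denoted by $\circ$, and $e^{\ii\tau}$ is the entrywise exponential. Hermitian products are linear in the second argument.

\subsection{The flip operator}

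Let $h$ be a Hadamard matrix of order $n$. Denote by $P_i$ the coordinate projectors and by $Q_j$ the orthogonal projectors onto the columns of $h$. The products $P_iQ_j$ form an orthogonal basis of the matrix algebra, with all norms equal to $n^{-1/2}$, and so do the products $Q_jP_i$. Define a unitary operator $S=S_h$ on arrays $c\in\CC^{n\times n}$ by
\begin{equation}\label{flip}
\sum c_{ij}Q_jP_i=\sum (Sc)_{ij}P_iQ_j .
\end{equation}
Operators of this kind were used in \cite{K} to study the same map to the Birkhoff polytope. The matrix of $S$ is
\begin{equation}\label{entries}
S_{(kl),(ij)}=\frac 1n\,\frac{h_{kj}h_{il}}{h_{kl}h_{ij}} .
\end{equation}
It is symmetric, so $S$ has an orthonormal basis of real eigenvectors. Its diagonal entries equal $\frac 1n$, and none of its entries vanishes.

Put $U=h/\sqrt n$, and write a variation of $U$ as $U\circ(\rho+\ii\theta)$ with real $\rho$ and $\theta$. Since $(U\circ c)U^*=\sum c_{ij}P_iQ_j$, the variation is tangent to the unitary group if and only if
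\begin{equation}\label{tangent}
(1+S)\rho+\ii(1-S)\theta=0 .
\end{equation}

The arrays $(r_i+s_j)$ are fixed by $S$. We call them {\em trivial}. The real arrays orthogonal to them form the space $\W_n$ of matrices with zero row and column sums. Put
$$
K(h)=\ker(S-1)\cap\W_n .
$$
By (\ref{tangent}), this is the space of first order deformations of $h$ as a Hadamard matrix, modulo phases of rows and columns. Its dimension is the {\em defect} of $h$.

\subsection{The Fourier family}

From now on $m=p_0^e\ge 4$ is a fixed prime power, $\omega=e^{2\pi\ii/m}$, and $F=(\omega^{ij})$ is the Fourier matrix of order $m$. Put $\T=K(F)$ and $d=\dim\T$. The next lemma is in \cite{TZ}. We include the short proof.

\begin{Lemma}\label{fourier}
The space $\T$ is defined over $\QQ$, and $F\circ e^{\ii\tau}$ is a Hadamard matrix for every $\tau\in\T$.
\end{Lemma}
\begin{proof}
By (\ref{entries}), $S_F$ is the convolution with $\frac 1m\omega^{-ij}$. Its eigenvalue on the character $\omega^{ai+bj}$ is $\omega^{ab}$. Hence the fixed arrays are the sums $\tau=\sum_{r=0}^e\tau_r$, where $\tau_r(i,j)$ depends only on $i \bmod p_0^r$ and $j\bmod p_0^{e-r}$. This gives rationality.

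Let $i\ne i'$, and let $p_0^v$ exactly divide $i-i'$. Then $\tau(i,j)-\tau(i',j)$ depends only on $j\bmod p_0^{e-v-1}$, while $\omega^{(i-i')j}$ sums to zero over each residue class modulo $p_0^{e-v-1}$. So the rows $i$ and $i'$ are orthogonal.
\end{proof}

Choose a basis of $\T$ consisting of integer matrices. It turns the family into matrices $h(t)$ whose entries are monomials in $t\in T=(\CC^*)^d$ with coefficients in $\QQ(\omega)$. We have $h(1)=F$, and $h(t)$ is Hadamard on the compact torus $T_\RR$. Define $S(t)$ by (\ref{entries}) for all $t\in T$. For $\tau\in\T$, let $\partial_\tau$ be the derivative along the curve $s\mapsto h(t)\circ e^{\ii s\tau}$.

We have $\T\subset K(h(t))$ on $T_\RR$. By semicontinuity,
\begin{equation}\label{clean}
K(h(t))=\T\quad\mbox{for all $t\in T_\RR$ near 1}.
\end{equation}
Formula (\ref{entries}) shows that $\det S(t)$ is a constant multiple of $(\det h)^{2m}/\prod h_{ij}^2$. On $T_\RR$ we have $(h^{-1})_{ji}h_{ij}=\frac 1m$, and therefore
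\begin{equation}\label{det}
\partial_\tau\det S(t)=0 .
\end{equation}

\subsection{Twisted products}\label{twisted}

Let $N$ be odd and $\zeta=e^{2\pi\ii/N}$. For $u=(X,Y)\in(\ZZ/N)^2$, let $W(u)$ be the Weyl operator on $\CC^N$. These unitary operators form an orthogonal basis of the matrix algebra, $W(u)W(u')$ is a multiple of $W(u+u')$, and
$$
W(u)W(u')=\zeta^{XY'-YX'}W(u')W(u).
$$

Choose $\alpha_i,\beta_j\in\ZZ/N$, with $i$ and $j$ running over $\ZZ/m$, such that any two of these $2m$ elements differ by a unit. Consider the lines
$$
K_i=\{X=\alpha_iY\},\qquad L_j=\{X=\beta_jY\} .
$$
The Weyl operators from one line span a maximal commutative subalgebra, and so determine an orthonormal basis of $\CC^N$. The bases of $K_i$ and of $L_j$ are mutually unbiased. Let $P_i$ and $Q_j$ be the projectors of $h(t)$, where $t\in T_\RR$. Tensor the range of $P_i$ with the basis of $K_i$, and the range of $Q_j$ with the basis of $L_j$. We get two unbiased bases in dimension $n=mN$, that is, a Hadamard matrix $H(t)$. This is the construction of \cite{MW}.

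The matrix $H(t)$ consists of $m^2$ blocks, and the block $(i,j)$ is $h_{ij}(t)$ times a matrix independent of $t$. We regard $\T$ as a subspace of $\W_n$ consisting of arrays that are constant on the blocks. Then $H(t)\circ e^{\ii\tau}$ belongs to the same family for all $\tau\in\T$.

Denote by $A=(\ZZ/m)^2$ the set of {\em cells} $(i,j)$. Define quadratic forms and diagonal operators on $\CC^A$ by
\begin{equation}\label{forms}
g_{ij}(u)=\frac{(X-\alpha_iY)(X-\beta_jY)}{\alpha_i-\beta_j},\qquad E(u)={\rm diag}\,\big(\zeta^{g_{ij}(u)}\big).
\end{equation}

\begin{Lemma}\label{blocks}
There is an orthogonal decomposition $\CC^{n\times n}=\bigoplus_uC_u$, independent of $t$, and there are isometries $C_u\cong\CC^A$, such that $S_{H(t)}$ acts on $C_u$ as $S(t)E(u)$. Complex conjugation takes $C_u$ to $C_{-u}$, and $C_0$ consists of the arrays that are constant on the blocks. The trivial arrays are spanned by the $2m-1$ dimensions in $C_0$ and by one line in $C_u$ for each nonzero $u$ in one of the $K_i$ or $L_j$.
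\end{Lemma}
\begin{proof}
Given $u$ and a cell $(i,j)$, write $u=v+w$ with $v\in K_i$ and $w\in L_j$. Consider the array supported on the block $(i,j)$ whose entries are the products of the eigenvalues of $W(v)$ and of $W(w)$. These arrays are pairwise orthogonal, have equal norms, and do not depend on $t$. Let $C_u$ be the span of those with a given $u$.

Multiply each array by a phase so that $W(v)W(w)$ is replaced by $W(u)$. Used as coefficients of the products of projectors of $H(t)$, the array then gives $P_iQ_j\otimes W(u)$. In the reverse order it gives $\zeta^{g_{ij}(u)}Q_jP_i\otimes W(u)$, because $W(w)W(v)=\zeta^{g_{ij}(u)}W(v)W(w)$. Comparing with (\ref{flip}), we get the action on $C_u$. The trivial arrays correspond to the operators $P_i\otimes W(v)$ and $Q_j\otimes W(w)$, which gives the last assertion.
\end{proof}

\section{Critical points of the potential}

Here we show that a crossing of walls produces an open cone of unistochastic matrices with apex $J_n$. In this section $H$ is any Hadamard matrix of order $n$.

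\subsection{The potential}

Write a unitary matrix close to $H/\sqrt n$ as $U_{ij}=\sqrt{\mu_{ij}}\,H_{ij}e^{\ii\theta_{ij}}$. Those with $\theta\in\W_n$ form a manifold ${\cal M}$ of dimension $(n-1)^2$, and $\mu-J_n\in\W_n$. We have
$$
\sum\mu_{ij}\,{\rm d}\theta_{ij}={\rm Im}\,{\rm Tr}\,U^*{\rm d}U={\rm d}\arg\det U .
$$
So the form $\langle\mu-J_n,{\rm d}\theta\rangle$ on ${\cal M}$ is closed. Its primitive is a real version of the potential of Bondal and Zhdanovskiy \cite{BZh}. Since $\theta$ need not be a chart on ${\cal M}$, we use $x=\theta+\kappa(\mu-J_n)$ with a real parameter $\kappa$.

\begin{Lemma}\label{hess}
For a suitable $\kappa$, the map $x$ is a chart on ${\cal M}$ near $H/\sqrt n$, and there is a real analytic function $f$ with $f(0)=0$ and $\nabla f(x)=\mu-J_n$. At every nearby Hadamard matrix the Hessian of $f$ equals $\psi(S)$. Here $\psi$ is a rational function, regular on the spectrum of $S_H$, whose only zero on the unit circle is $1$, and $\psi'(1)=\ii/n$.
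\end{Lemma}
\begin{proof}
On a real eigenvector of $S$ with eigenvalue $e^{\ii\varphi}$, equation (\ref{tangent}) reads $\rho\cos\frac\varphi2+\theta\sin\frac\varphi2=0$, and the variation of $\mu$ is $\frac 2n\rho$. The ratio of the variations of $\mu$ and $x$ is therefore
$$
\psi(e^{\ii\varphi})=-\frac 2n\cdot\frac{\sin\frac\varphi2}{\cos\frac\varphi2-\frac{2\kappa}n\sin\frac\varphi2}.
$$
Choose $\kappa$ so that the denominator does not vanish on the spectrum of $S_H$. Then $x$ is a chart. The form $\langle\mu-J_n,{\rm d}x\rangle$ is closed, and $f$ is its primitive.
\end{proof}

Thus $J_n+y$ is unistochastic as soon as $f(x)-\langle y,x\rangle$ has a critical point in the chart.

\subsection{A crossing of walls}

\begin{Proposition}\label{fold}
Let $\T\subset\W_n$ be a subspace of dimension $d$ such that $H\circ e^{\ii\tau}$ is Hadamard for all $\tau\in\T$. Assume that $K(H)$ is an orthogonal sum $\T\oplus Z_1\oplus\dots\oplus Z_d$ with planes $Z_k$, and that there is a basis $\nu_1,\dots,\nu_d$ of $\T^*$ such that
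\begin{equation}\label{crossing}
-\ii\,\langle z,(\partial_\tau S)z\rangle=\sum_k\nu_k(\tau)|z_k|^2\qquad\mbox{for } z=\sum z_k,\ z_k\in Z_k .
\end{equation}
Let $\varepsilon\in\W_n$ be such that $-\langle\varepsilon,\cdot\rangle|_\T$ is a combination of all the $\nu_k$ with strictly positive coefficients. Then there are a neighbourhood $O$ of $\varepsilon$ and $\delta_0>0$ such that $J_n+\delta\varepsilon'$ is unistochastic for all $\varepsilon'\in O$ and $0\le\delta<\delta_0$.
\end{Proposition}
\begin{proof}
By Lemma \ref{hess}, the kernel of the Hessian of $f$ at $0$ is $K=K(H)$. Write $x=v+w$ with $v\in K$ and $w\perp K$. By the implicit function theorem, the component of the equation $\nabla f=y$ orthogonal to $K$ has an analytic solution $w(v,y)=O(|v|^2+|y|)$. It remains to find a critical point in $v$ of
$$
\Phi(v,y)=f(v+w)-\langle y,v+w\rangle .
$$
The function $s^{-3}\Phi(sv,s^2\varepsilon')$ is analytic up to $s=0$. Its value there is $f_3(v)-\langle\varepsilon',v\rangle$, where $f_3$ is the cubic Taylor term of $f$.

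Let $v=\tau+z$. Since $\nabla f$ vanishes along $\T$, the cubic has no terms of degree two or three in $\tau$. The term linear in $\tau$ comes from differentiating $\psi(S)$ along $\T$. On the fixed space of $S$ this derivative has the quadratic form $\psi'(1)\langle z,(\partial_\tau S)z\rangle$. By (\ref{crossing}),
$$
f_3(\tau+z)=-\frac 1{2n}\sum_k\nu_k(\tau)|z_k|^2+f_3(z).
$$

Use polar coordinates $(r_k,\vartheta_k)$ on $Z_k$. Fix the angles, and look for critical points in $(\tau,r)$ at $s=0$ and $\varepsilon'=\varepsilon$. The equation given by $\tau$ is
$$
-\frac 1{2n}\sum_k r_k^2\,\nu_k=\langle\varepsilon,\cdot\rangle|_\T .
$$
By assumption it has a unique solution with all $r_k>0$. The equation given by $r_k$ then determines $\nu_k(\tau)$, so $\tau$ is determined. The Hessian in $(\tau,r)$ has a zero block in $\tau\tau$ and an invertible block in $\tau r$. Hence it is nondegenerate.

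The angles range over a compact torus. So for small $s$ and for $\varepsilon'$ near $\varepsilon$, the solution $(\tau,r)$ persists for all angles and depends smoothly on them. After substituting it we get a smooth function on the torus. Its maximum is a critical point in all the variables. This proves the assertion with $\delta=s^2$.
\end{proof}

For $d=0$ there is no condition on $\varepsilon$, and the proposition is the usual criterion of defect zero.

\section{The secular hypersurface}

Here we study the condition for a block in Lemma \ref{blocks} to degenerate. Put $G=(\CC^*)^A$, with compact torus $G_\RR$. Regard $E\in G$ as a diagonal operator, and put
$$
D(t,E)=\det(1-S(t)E)=\sum_{I\subset A}(-1)^{|I|}\det S(t)[I]\prod_{a\in I}E_a ,
$$
where $S[I]$ is the principal submatrix. In this section $t\in T_\RR$ is fixed, $S=S(t)$, and ${\cal Z}\subset G$ is the zero set of $D=D(t,\cdot)$.

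\subsection{Normals to the walls}

\begin{Lemma}\label{irr}
The polynomial $D$ is irreducible. It does not divide $\sum\theta_aE_a\,\partial D/\partial E_a$ for nonzero $\theta\in\CC^A$, and it does not divide $\partial_\tau D$ for nonzero $\tau\in\T$.
\end{Lemma}
\begin{proof}
The polynomial has degree one in each variable, and it begins with
\begin{equation}\label{expansion}
D=1-\frac 1m\sum_aE_a+\sum_{\{a,b\}}\Big(\frac 1{m^2}-S_{ab}^2\Big)E_aE_b-\dots
\end{equation}
In a factorization, the two factors would involve disjoint sets of variables. For $a$ and $b$ in different sets this would give $S_{ab}=0$, which is false.

Each of the two derivatives has degree at most one in each variable and has no constant term. So it is divisible by $D$ only if it is zero. For the first derivative, the linear terms then give $\theta=0$. For the second, the quadratic terms and (\ref{entries}) give $\tau_{kj}+\tau_{il}-\tau_{kl}-\tau_{ij}=0$ for all indices. Thus $\tau$ is trivial, and so $\tau=0$.
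\end{proof}

Let ${\cal Z}^\circ$ be the set of $E\in G_\RR$ for which $1$ is a simple eigenvalue of $SE$. For nearby parameters this eigenvalue continues analytically as $e^{\ii\varphi(t,E)}$. The equation $\varphi=0$ defines the wall of $E$ in $T_\RR$. Its normal is the functional $\nu(E)\in\T^*$ given by
\begin{equation}\label{normal}
\nu(E)(\tau)=\partial_\tau\varphi=-\ii\,\langle c,(\partial_\tau S)Ec\rangle,\qquad SEc=c,\quad |c|=1 .
\end{equation}

\begin{Proposition}\label{normals}
For every nonzero $\lambda\in\T^*$ there are $E_1,\dots,E_d\in{\cal Z}^\circ$ such that the $\nu(E_k)$ form a basis of $\T^*$, and all coordinates of $\lambda$ in this basis are positive.
\end{Proposition}
\begin{proof}
Fix a nonzero $\tau\in\T$. Since $\varphi$ has nonzero derivative along scalar multiplication of $E$, the set ${\cal Z}^\circ$ is a real analytic hypersurface in $G_\RR$. Each of its nonempty open subsets is therefore Zariski dense in the irreducible variety ${\cal Z}$. Where $\nu(E)(\tau)$ vanishes, so does $\partial_\tau D$. By Lemma \ref{irr}, $\nu(E)(\tau)$ does not vanish on any nonempty open subset of ${\cal Z}^\circ$.

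We claim that it takes both signs. By Lemma \ref{irr} with $\theta=(1,\dots,1)$, a general orbit of scalar multiplication in $G$ meets ${\cal Z}$ transversally. Hence $SE$ has simple spectrum for general $E\in G_\RR$. Rotating such an $E$ by scalars so as to bring each eigenvalue to $1$, we get $m^2$ points of ${\cal Z}^\circ$. The values of $\nu(\cdot)(\tau)$ at these points add up to $\partial_\tau\arg\det S$, which is zero by (\ref{det}). If only one sign occurred, all these values would vanish. As $E$ varies the points fill an open subset of ${\cal Z}^\circ$, so this is impossible.

Since $\tau$ was arbitrary, finitely many normals span $\T^*$ as a convex cone. This property survives small perturbations. No open subset of ${\cal Z}^\circ$ has its normals in a hyperplane. We can therefore perturb the normals one at a time until $\lambda$ is not in the linear span of any $d-1$ of them. Now apply Carath\'eodory's theorem.
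\end{proof}

\subsection{Subtori and monomial maps}

For a subspace $\Gamma\subset\QQ^A$, let $G_\Gamma\subset G$ be the subtorus with Lie algebra $\Gamma^\perp$. Denote the standard basis of $\QQ^A$ by $e_a$. Let $D^a$ be the polynomial obtained from $D$ by setting $E_a=0$.

We use Bouchet's exchange theorem \cite{B}. It says that if a symmetric matrix has nonzero principal minors on $I$ and on $I'$, and $a\in I\triangle I'$, then it has a nonzero principal minor on $I\triangle\{a,b\}$ for some $b\in I\triangle I'$, possibly $b=a$.

\begin{Lemma}\label{cosets}
Let $E\in G_\RR$, and assume that $D$ vanishes on $E\,G_\Gamma$.
\begin{itemize}
\item[(i)] The space $\Gamma$ contains a vector $e_a$, or a vector $e_a\pm e_b$ with $a\ne b$.
\item[(ii)] If $\Gamma$ is supported in a $2\times2$ subarray, then it contains some $e_a$.
\item[(iii)] If $\Gamma$ is supported in one row or one column, then $E=1$ there.
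\end{itemize}
Moreover, if $\Gamma$ is supported in a row or column containing the cell $a$, then $D^a$ does not vanish identically on $E\,G_\Gamma$ for any $E\in G_\RR$.
\end{Lemma}
\begin{proof}
If (i) fails, there is an integer vector $\theta\in\Gamma^\perp$ for which the $|\theta_a|$ are distinct and nonzero. Among the sets $I$ with $\det S[I]\ne0$, only one maximizes $\sum_{a\in I}\theta_a$. Indeed, suppose that $I$ and $I'$ both do, and take $a\in I\triangle I'$ with the largest $|\theta_a|$. Toggling $a$ increases the weight of one of the two sets, say $I$. Then the set $I\triangle\{a,b\}$ given by the exchange theorem has larger weight than $I$, a contradiction. So the Laurent polynomial $s\mapsto D(Es^\theta)$ has a nonzero leading term, contrary to the assumption.

For the rest, let $\Gamma$ be supported in $B\subset A$. The coordinates outside $B$ are free on the coset, so $D$ still vanishes when they are set to zero. We get a vector $c\ne 0$ with $SE_Bc=c$, where $E_B$ is the truncation of $E$. Comparing norms, we see that $c$ is supported in $B$. By (\ref{flip}),
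$$
V:=\sum c_{ij}P_iQ_j=\sum E_{ij}c_{ij}Q_jP_i .
$$

If $B$ lies in the row $i$, then $V=P_iV=VP_i$, so $V$ is a nonzero multiple of $P_i=\sum_jP_iQ_j=\sum_jQ_jP_i$. Hence $c$ is a nonzero constant on the whole row, and $E=1$ there. This proves (iii). For $D^a$ the same argument applies with $a$ removed from $B$, and it leads to a contradiction. Columns are treated in the same way.

Let $B=I\times J$ with $|I|=|J|=2$. Put $P_I=\sum_{i\in I}P_i$ and $Q_J=\sum_{j\in J}Q_j$. The ranges of $V$ and $V^*$ lie in the intersection of the ranges of $P_I$ and $Q_J$. This intersection has dimension at most one, because $P_I\ne Q_J$. So $V$ is determined up to a scalar, independently of $E$. Its two expansions then determine $E_a$ for every $a$ in the support of $c$. This applies to all points of the coset that lie in $G_\RR$. Hence such an $E_a$ is constant on the coset, that is, $e_a\in\Gamma$.
\end{proof}

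\begin{Lemma}\label{power}
Assume that some $S_{ab}^2$ is not real. Let $\xi,\eta\in G_\RR$, and let $r\ne0$ and $s>0$ be coprime integers. If the map $w\mapsto\xi w^r$ takes an irreducible component of $\{w\in G:\eta w^s\in{\cal Z}\}$ into ${\cal Z}$, then $r=s=1$ and $\xi=\eta$.
\end{Lemma}
\begin{proof}
The component maps onto ${\cal Z}$ under $w\mapsto\eta w^s$. So each $E=\eta w^s\in{\cal Z}$ gives a point $E'=\xi w^r\in{\cal Z}$ with $|E'_b|=|E_b|^{r/s}$ for all $b$. Fix a cell $a$. By (\ref{expansion}), we can let $E$ vary in ${\cal Z}$ so that $E_a\to m$ and $E_b\to0$ for all $b\ne a$.

If $r>0$, then $E'_b\to0$ for $b\ne a$, while $|E'_a|\to m^{r/s}$. The equation $D(E')=0$ forces $E'_a\to m$. Hence $r=s=1$ and $\xi_a=\eta_a$.

If $r<0$, use the identity
$$
D(E')=\det(-SE')\,\det(1-\bar S\,E'^{-1}).
$$
The same argument for $\bar S$ gives $r=-1$, $s=1$ and $E'=E^{-1}$. Then $\det(1-\bar SE)$ vanishes on ${\cal Z}$, so it equals $D$. By (\ref{expansion}) all the $S_{ab}^2$ are real, a contradiction.
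\end{proof}

\section{Simple crossings and the unistochastic ball}

Here we show that $d$ suitably chosen walls meet no other wall at their common points, and we deduce the theorem.

\subsection{Linear relations between the quadratic forms}

In this subsection the $\alpha_i$, the $\beta_j$ and the coordinates of $d$ vectors $u_1,\dots,u_d$ are independent indeterminates. Let $\Omega$ be an algebraic closure of the field that they generate over $\QQ$. For $\gamma\in\QQ^A$ put $g_\gamma=\sum\gamma_{ij}g_{ij}$, with $g_{ij}$ given by (\ref{forms}). The points $\alpha_i$ and $\beta_j$ of the projective line will be called {\em marked}. Note that $g_{ij}$ is the only one of the forms with a pole along $\alpha_i=\beta_j$, and that its residue there is $(X-\alpha_iY)^2$.

\begin{Lemma}\label{relations}
\begin{itemize}
\item[(a)] The $dm^2$ elements $g_{ij}(u_k)$ are linearly independent over $\QQ$.
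\item[(b)] Let $u\in\Omega^2$ be nonzero, and put $\Gamma(u)=\{\gamma:g_\gamma(u)=0\}$. If the direction of $u$ is $\alpha_i$ or $\beta_j$, then $\Gamma(u)$ is supported in the row $i$ or the column $j$, respectively. Otherwise $\Gamma(u)$ contains no $e_a$, and if it contains some $e_a\pm e_b$ with $a\ne b$, then it is supported in a $2\times 2$ subarray.
\item[(c)] Let $u\in\Omega^2$, and let $B_1,\dots,B_d$ be endomorphisms of $\QQ^A$ such that $g_\gamma(u)=\sum_lg_{B_l\gamma}(u_l)$ for all $\gamma$. If $B_k$ is invertible, then it is a scalar, and $B_l=0$ for $l\ne k$.
\end{itemize}
\end{Lemma}
\begin{proof}
Part (a) follows by taking residues.

(b) Suppose that the direction of $u$ is algebraic over the field generated by a subset $\Pi$ of the marked points, and let $\gamma\in\Gamma(u)$. If $\alpha_i\notin\Pi$, take the residue of $g_\gamma(u)$ in the variable $\alpha_i$ at $\beta_j$. It shows that $\gamma_{ij}=0$ unless the direction is $\beta_j$. If $\beta_j\notin\Pi$, then likewise $\gamma_{ij}=0$ unless the direction is $\alpha_i$.

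For a marked direction, take $\Pi$ to consist of that point. For an unmarked one, no $g_a(u)$ vanishes. If $g_a(u)\pm g_b(u)=0$, take $\Pi$ to consist of the marked points attached to the cells $a$ and $b$.

(c) Regard quadratic forms as linear functionals on symmetric $2\times2$ matrices. The $g_{ij}$ span all quadratic forms over $\QQ(\alpha,\beta)$. Hence
$$
uu^T=\sum_lM_l(u_lu_l^T),\qquad g_\gamma\circ M_l=g_{B_l\gamma},
$$
for some linear maps $M_l$ defined over $\QQ(\alpha,\beta)$. The map $M=M_k$ is invertible. The determinant of the sum vanishes identically in the $u_l$. So $M$ preserves the cone of singular matrices, and the image of $M_l$ is orthogonal to that of $M$ with respect to the determinant form for $l\ne k$. Hence $M_l=0$ and $B_l=0$.

The map $M$ is a scalar multiple of the symmetric square of a projective transformation $\sigma$. It multiplies discriminants of forms by a factor whose cube is $(\det M)^2$. It is annihilated by the characteristic polynomial of $B_k$, so its eigenvalues are algebraic numbers, and so is this factor. Every $g_{ij}$ has discriminant 1. Thus $g_{ij}\circ M=g_\gamma$, where $\gamma=B_ke_{(ij)}$, has constant discriminant.

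Take two cells $(i',j')$ and $(i'',j'')$ in different rows and different columns. The iterated residue of this discriminant along $\alpha_{i'}=\beta_{j'}$ and $\alpha_{i''}=\beta_{j''}$ is a nonzero multiple of
$$
\gamma_{i'j'}\gamma_{i''j''}(\alpha_{i'}-\alpha_{i''})^2 .
$$
It must vanish, so $\gamma$ is supported in one row or one column. Therefore $g_{ij}\circ M$ has a marked root. In other words, for every cell $(i,j)$ at least one of $\sigma^{-1}\alpha_i$ and $\sigma^{-1}\beta_j$ is marked. It follows that all the $\sigma^{-1}\alpha_i$ are marked, or all the $\sigma^{-1}\beta_j$ are. By symmetry, assume the former.

The cross-ratio of four of the indeterminates determines them as a set, and $m\ge4$. So $\sigma^{-1}$ permutes the $\alpha_i$, and $\sigma$ is defined over $\QQ(\alpha)$. Since the factor on discriminants is constant, the entries of $M$ are algebraic over $\QQ(\alpha)$. Now take the residue of $g_{ij}\circ M=g_\gamma$ in the variable $\beta_j$ at $\alpha_i$. It shows that $(X-\alpha_iY)^2\circ M$ is proportional to $(X-\alpha_iY)^2$. Hence $\sigma$ fixes every $\alpha_i$ and is the identity. So $M$ and $B_k$ are scalars.
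\end{proof}

\subsection{No further walls}

\begin{Proposition}\label{simple}
There are a nonzero polynomial $\Delta\in\ZZ[\alpha,\beta,u_1,\dots,u_d]$ and a constant $C_0$, both depending only on $m$, with the following property. Let $N$ be squarefree, with all prime factors greater than $C_0$, and let $\ell$ be one of them. Let $\alpha_i,\beta_j\in\ZZ/N$ and $u_k\in(\ZZ/N)^2$ be such that
\begin{itemize}
\item $u_k\equiv0\pmod{N/\ell}$ for all $k$, and $\Delta(\alpha,\beta,u_1,\dots,u_d)\not\equiv0\pmod\ell$;
\item for each prime $p$ dividing $N/\ell$, the function $\Delta(\alpha,\beta,\cdot)$ is not identically zero modulo $p$.
\end{itemize}
Then the twisted product is defined, and the $2d$ vectors $\pm u_k$ are distinct and lie on none of the lines $K_i$, $L_j$. Let $t\in T_\RR$ satisfy $D(t,E(u_k))=0$ for $k=1,\dots,d$. Then for every nonzero $u$ different from the $\pm u_k$, the operator $S_{H(t)}$ fixes only trivial arrays in $C_u$.
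\end{Proposition}
\begin{proof}
{\em Step 1: the choice of $\Delta$ and $C_0$.} Let $D^*$ denote either $D$ or one of the $D^a$. Consider the set ${\cal C}$ of points $(y_0,\dots,y_d)\in G^{d+1}$ for which the system
$$
D^*(t,y_0)=D(t,y_1)=\dots=D(t,y_d)=0
$$
has a solution $t\in T$. By Chevalley's theorem, it is a finite union of locally closed sets defined over $\QQ(\omega)$. Fix, for every $D^*$, finitely many Laurent polynomials over $\QQ(\omega)$ that define the closures of these sets. Let $C_0$ exceed $m$ and the number of monomials in each of them. Let ${\cal E}\subset(\ZZ^A)^{d+1}$ be the finite set of differences of their exponents.

Introduce one more vector variable $u_0=(X_0,Y_0)$. Consider the following finite list of polynomials: the linear forms $X_0-\alpha_iY_0$ and $X_0-\beta_jY_0$, and the numerators of
$$
g_{\mu_0}(u_0)\qquad\mbox{and}\qquad\sum_{k=0}^dg_{\mu_k}(u_k),\qquad\mu=(\mu_0,\dots,\mu_d)\in{\cal E}.
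$$
Call the subset of the list that vanishes at a point the {\em pattern} of the point. For each pattern, the parameters $(\alpha,\beta,u_1,\dots,u_d)$ at which it is realized by some $u_0$ form a constructible subset of ${\rm Spec}\,\ZZ[\alpha,\beta,u_1,\dots,u_d]$. This subset either contains the generic point or lies in a hypersurface. So there is a nonzero $\Delta$ with the following property. Every pattern that occurs over a finite field at parameters with $\Delta\ne0$ also occurs at the generic parameters, for some $u_0\in\Omega^2$.

We include among the factors of $\Delta$ the differences of the marked points and the numerators of all $g_a(u_k)$ and $g_a(u_k)-g_a(u_l)$, $k\ne l$. This gives the first assertion.

{\em Step 2: a coset of a subtorus.} Suppose that the last assertion fails for $u$. If $u$ lies on none of the lines, put $D^*=D$. If $u$ lies on $K_i$ or $L_j$, choose a cell $a$ in the corresponding row or column and put $D^*=D^a$. In this case the fixed space in $C_u$ has dimension at least two, so it contains a nonzero vector with $c_a=0$. In both cases
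$$
x=(E(u),E(u_1),\dots,E(u_d))\in{\cal C}.
$$

Any set of at most $C_0$ distinct $N$-th roots of unity is linearly independent over $\QQ(\omega)$. This follows by induction on the number of prime factors $p$ of $N$. Indeed, over the field generated by $\omega$ and the roots of unity of order $N/p$, the only linear relation between the $p$-th roots of unity involves all $p$ of them. Consequently, if one of our Laurent polynomials vanishes at $x$, then the coefficients add up to zero within each group of monomials that take the same value at $x$.

Let $\Lambda$ be the rational span of those $\mu\in{\cal E}$ for which $x^\mu=1$. Let $\TT\subset G^{d+1}$ be the subtorus with Lie algebra $\Lambda^\perp$. The polynomials of our list of equations that vanish at $x$ then vanish on $x\TT$. Since $x$ belongs to one of the locally closed sets, a dense open subset of $x\TT$ lies in ${\cal C}$.

For each prime $p$ dividing $N$, let $\tilde u_p\in\Omega^2$ realize the pattern of $u$ modulo $p$. For $p\ne\ell$, we compute the pattern with auxiliary values of $u_1,\dots,u_d$ at which $\Delta\not\equiv0$. For every $\mu\in\Lambda$ we then have, in $\Omega$,
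\begin{equation}\label{lift}
g_{\mu_0}(\tilde u_\ell)+\sum_{k=1}^dg_{\mu_k}(u_k)=0,\qquad g_{\mu_0}(\tilde u_p)=0\quad(p\ne\ell).
\end{equation}
By Lemma \ref{relations}(a), $\mu$ is determined by $\mu_0$. Hence
$$
\Lambda=\{(\gamma,-B_1\gamma,\dots,-B_d\gamma):\gamma\in\Gamma\}
$$
for a subspace $\Gamma\subset\QQ^A$ and linear maps $B_k:\Gamma\to\QQ^A$. In particular, $\TT$ maps onto the product $G^d$ of the last $d$ factors. Its image in the first factor is $G_{\Gamma_0}$, where $\Gamma_0=\{\gamma\in\Gamma:B_k\gamma=0\mbox{ for all }k\}$. By (\ref{lift}), $\Gamma_0\subset\Gamma(\tilde u_p)$ whenever $u\not\equiv0\pmod p$.

{\em Step 3: freezing the parameter.} Consider the variety of pairs $(t',y)\in T\times x\TT$ with $D(t',y_k)=0$ for $k=1,\dots,d$. All its fibres over $T$ have pure dimension $\dim\TT-d$. Its closed subset given by $D^*(t',y_0)=0$ dominates $x\TT$, so it has a component of dimension at least $\dim\TT$. Since $\dim T=d$, this component dominates $T$, and its general fibre contains a component of the fibre of the larger variety.

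The torus $T_\RR$ is Zariski dense in $T$. So we can choose such a general point $t'$ in $T_\RR$. If $d>0$, we can also arrange that some $S_{ab}(t')^2$ is not real, since these functions are not all constant. Let ${\cal Z}$ be the secular hypersurface at $t'$. We obtain an irreducible component ${\cal Y}$ of
$$
\{y\in x\TT:\ y_1,\dots,y_d\in{\cal Z}\}
$$
on which $D^*(t',y_0)=0$. It dominates ${\cal Z}^d$.

{\em Step 4: no $B_k$ is surjective.} Take a general point $y\in{\cal Y}$. Let $n_k\in\CC^A$ be the logarithmic gradient of $D$ at $y_k$. By Lemma \ref{irr}, $n_k\notin B_k\Gamma\otimes\CC$. The tangent space of ${\cal Y}$ at $y$ consists of those $\theta\in\Lambda^\perp\otimes\CC$ for which $n_k\cdot\theta_k=0$ for all $k\ge1$. A covector $\gamma$ annihilates its projection to the first factor exactly when $\gamma\in\Gamma\otimes\CC$ and $B_k\gamma\in\CC n_k$ for all $k$. This means $\gamma\in\Gamma_0\otimes\CC$. So ${\cal Y}$ dominates the coset $E(u)G_{\Gamma_0}$, and $D^*(t',\cdot)$ vanishes on this coset.

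Choose a prime $p$ with $u\not\equiv0\pmod p$. If the direction of $\tilde u_p$ is unmarked, then $D^*=D$. Parts (i) and (ii) of Lemma \ref{cosets} now contradict Lemma \ref{relations}(b).

If the direction is $\alpha_i$, then $\Gamma_0$ is supported in the row $i$. If $D^*=D$, Lemma \ref{cosets}(iii) gives $g_{ij}(u)=0$ in $\ZZ/N$ for all $j$. This implies $u\in K_i$, contrary to the choice of $D^*$. If $D^*=D^a$, then the line through $u$ is $K_i$ and $a$ is in the row $i$. This contradicts the last assertion of Lemma \ref{cosets}. The direction $\beta_j$ is excluded in the same way.

{\em Step 5: some $B_k$ is surjective.} Then $\Gamma=\QQ^A$. By (\ref{lift}) and Lemma \ref{relations}(c), $B_k=r/s$ is a nonzero scalar, which we write in lowest terms with $s>0$, and the other $B_l$ vanish. In particular no $g_a(\tilde u_\ell)$ vanishes. So $u$ lies on none of the lines, and $D^*=D$. The coset $x\TT$ is parametrized by
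$$
y_0=E(u)w^r,\qquad y_k=E(u_k)w^s,\qquad w\in G,
$$
with the other factors free. Lemma \ref{power} gives $E(u)=E(u_k)$. The forms $g_{ij}$ span all quadratic forms modulo every prime factor of $N$. Hence $u\equiv\pm u_k\pmod\ell$ and $u\equiv0\pmod{N/\ell}$. So $u=\pm u_k$, a contradiction.
\end{proof}

\subsection{The ball}

\begin{Theorem}\label{main}
For every prime power $m\ge4$ there is a constant $C(m)$ with the following property. Let $N>1$ be squarefree, with all prime factors greater than $C(m)$, and let $n=mN$. Then every doubly stochastic matrix sufficiently close to $J_n$ is unistochastic.
\end{Theorem}
\begin{proof}
If $d=0$, choose $\alpha$ and $\beta$ with $\Delta$ a unit modulo $N$. By Lemma \ref{blocks} and Proposition \ref{simple}, the twisted product has defect zero, and we are done. Assume $d>0$.

Apply Proposition \ref{normals} at $t=1$. It lets us cover the unit sphere of $\T^*$ by finitely many compact sets $\Sigma$, each lying in the open cone spanned by a basis $\nu(E_1),\dots,\nu(E_d)$. The map $t\mapsto(\varphi(t,E_k))_k$ has invertible differential at $t=1$. So there is $\eta>0$, depending only on $m$, with the following property. For each $\Sigma$ and any $E'_k\in G_\RR$ within distance $\eta$ of the corresponding $E_k$, there is a point $t\in T_\RR$ such that
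\begin{itemize}
\item $K(h(t))=\T$, as in (\ref{clean});
\item $1$ is a simple eigenvalue of every $S(t)E'_k$;
\item the normals at $t$ to the walls of the $E'_k$ form a basis whose open cone contains $\Sigma$.
\end{itemize}

Fix a prime factor $\ell$ of $N$. Choose $\alpha,\beta$ modulo $\ell$ uniformly among the tuples of distinct residues. Choose $u_1,\dots,u_d$ uniformly among the vectors divisible by $N/\ell$. We claim that $(E(u_1),\dots,E(u_d))$ becomes equidistributed in $G_\RR^d$ as $\ell\to\infty$, uniformly in $N$. Indeed, take a nontrivial character $(\mu_1,\dots,\mu_d)$, with $\mu_k\ne0$, say. By Lemma \ref{relations}(a), the form $g_{\mu_k}$ is nonzero modulo $\ell$ for all but a proportion $O(1/\ell)$ of the $\alpha,\beta$. When it is nonzero, the average over $u_k$ is a normalized Gauss sum, of modulus at most $\ell^{-1/2}$. The claim follows by Weyl's criterion.

The probability that $\Delta\equiv0\pmod\ell$ is $O(1/\ell)$. Modulo each of the other prime factors of $N$, we can choose $\alpha,\beta$ as required in Proposition \ref{simple}, once that prime is large. Thus, if $C(m)$ is large enough, for each $\Sigma$ there are parameters that satisfy the hypotheses of Proposition \ref{simple} and have $E'_k=E(u_k)$ within $\eta$ of $E_k$ for all $k$. Let $t$ be the point provided above, and put $H=H(t)$.

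By Lemma \ref{blocks} and Proposition \ref{simple}, the nontrivial fixed vectors of $S_H$ come only from $C_0$ and from the $C_{\pm u_k}$. The first space contributes $\T$. The spaces $C_{u_k}$ and $C_{-u_k}$ contribute two conjugate complex lines, and we let $Z_k$ be the real plane in their sum. The derivative $\partial_\tau S_H$ preserves each $C_u$, and $E(-u_k)=E(u_k)$. So (\ref{normal}) gives (\ref{crossing}), with $\nu_k$ the normal to the wall of $E(u_k)$. Proposition \ref{fold} therefore applies to $H$, and to every $\varepsilon\in\W_n$ for which $-\langle\varepsilon,\cdot\rangle|_\T$ is a positive multiple of a point of $\Sigma$. Letting $\Sigma$ vary, we get its conclusion for every $\varepsilon$ that is not orthogonal to $\T$.

Permutations of rows and of columns preserve the set of unistochastic matrices, and they act irreducibly on $\W_n$. So every nonzero $\varepsilon\in\W_n$ can be permuted into a matrix that is not orthogonal to $\T$. The conclusion of Proposition \ref{fold} thus holds at every point of the unit sphere of $\W_n$. Compactness of the sphere gives a ball.
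\end{proof}

The admissible numbers $N$ have density
$$
\prod_{p\le C(m)}\Big(1-\frac 1p\Big)\prod_{p>C(m)}\Big(1-\frac 1{p^2}\Big)>0 .
$$
So the ball exists for a positive proportion of the orders exactly divisible by $m$.

{\bf Example.} Let $m=4$. Then $d=1$, and $h(t)$ is the one-parameter family of Hadamard matrices of order 4. The theorem gives a ball in order $4p$ for every large prime $p$. It is covered by two open half-spaces of directions and their images under permutations. The half-spaces come from two walls with opposite normals, at Hadamard matrices of defect 3. By \cite{BEKTZ}, the hypothesis $N>1$ cannot be dropped.

{\bf Remark.} That $m$ is a prime power was used only in Lemma \ref{fourier}, to obtain an affine family whose dimension equals the defect. We do not know such a family for every $m$, and we have not estimated $C(m)$. Whether the ball exists in every order other than 4 remains open.

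\end{document}
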